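\documentclass[10pt]{amsart}

\usepackage{enumerate}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\A{{\mathcal{A}}}
\def\B{{\mathcal{B}}}
\def\D{{\mathcal{D}}}
\def\H{{\mathcal{H}}}
\def\K{{\mathcal{K}}}
\def\P{{\mathcal{P}}}
\def\Q{{\mathcal{Q}}}
\def\C{{\mathbb{C}}}
\def\LL{{\mathbb{L}}}
\def\RE{\operatorname{Re}}

\begin{document}

\title[Distance one preservers between projection lattices]{Distance one preservers between projection lattices \\ of von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove versions of the theorems of Chow and Uhlhorn for von Neumann algebras without type I direct summands.
A bijection between Grassmann spaces which preserves complementarity of subspaces is shown to be real linear in affine coordinates, with no assumption of continuity.
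It follows that a bijection between projection lattices which preserves the single distance $1$ in both directions is an isometry.
In particular, two such algebras are Jordan $^*$-isomorphic if and only if the graphs formed by their pairs of projections at distance $1$ are isomorphic.
\end{abstract}
\maketitle
\thispagestyle{empty}

\section{Introduction}
Wigner's theorem says that every surjective isometry of the space of rank one projections on a Hilbert space comes from a unitary or an antiunitary operator.
In 1963, Uhlhorn \cite{U} discovered that almost all of the hypothesis is superfluous: in dimension at least three, it is enough that a bijection preserves the distance $1$ in both directions.
Other single distances between rank one projections were treated by Geh\'er and Mori \cite{GM}.
Wigner's theorem itself was extended to projections of higher rank by Geh\'er and \v{S}emrl \cite{GS1}, \cite{GS2}, and to arbitrary von Neumann algebras by Mori \cite{M1}.
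Mori proved that a von Neumann algebra $M$ without type I$_1$ direct summand is determined, up to Jordan $^*$-isomorphism, by the metric space $\P(M)$ of its projections.
See \cite{PR} and \cite{Cal} for recent work on isometries for other metrics and in the Calkin algebra.
It is also known that much of the algebraic structure of $M$ can be recovered from the orthogonality relation of $\P(M)$ (Dye \cite{D}), or from its order (\cite{M2}, \cite{AK}).\smallskip

This paper asks whether Uhlhorn's improvement survives in von Neumann algebras.
For rank one projections, distance $1$ means orthogonality.
In general it is a far weaker condition, which only says that two subspaces are approximately orthogonal in one direction.
The following observation shows what has to be understood.
We have $\lVert p-q\rVert<1$ exactly when the ranges of $p$ and $1-q$ are complementary subspaces.
For $x,y\in M\subset B(\H)$, the subspaces
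\[
\{(\xi,x\xi)\mid \xi\in\H\}\quad\text{and}\quad \{(y\eta,\eta)\mid \eta\in\H\}
\]
of $\H\oplus\H$ are complementary exactly when $1-yx$ is invertible.
Thus we face a problem on invertibility preservers in which the mappings are assumed to be neither linear nor continuous.

For vector spaces, Blunck and Havlicek \cite{BH} described the bijections which preserve complementarity, by a reduction to Chow's theorem \cite{C} on adjacency.
Their result was used in \cite{GS1}.
Havlicek and \v{S}emrl \cite{HS} and Plevnik and \v{S}emrl \cite{PS} obtained counterparts for Hilbert spaces.
These arguments identify the pairs of subspaces or operators which differ in a single dimension.
No such pairs exist in an algebra of type II or III.
For general von Neumann algebras there is Aupetit's theorem \cite{A} on spectrum preserving mappings, but it assumes linearity.
As far as we know, the problem was open for every factor of type II or III.\smallskip

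We solve it for all von Neumann algebras without type I direct summands.
In Section \ref{Grassmann}, we show that a complementarity preserver between Grassmann spaces is given, in affine coordinates, by real linear mappings which preserve the product $xyx$ (Theorem \ref{thm-C}).
Our strategy is to recover complex analysis from the complementarity relation.
Singular states show that the preserver is continuous.
Excision of pure states shows that its matrix coefficients obey the maximum principle along holomorphic curves.
Next we prove a variant of Hartogs' theorem, which transports the maximum principle from one curve to another along the incidence relation.
Rotations of a line are compositions of perspectivities, so we can average over rotations, and the matrix coefficients turn out to be harmonic.
Liouville's theorem then gives linearity.
The idea of deriving analyticity from the maximum principle goes back to Rudin \cite{R}, and we use a case of S\l odkowski's product theorem \cite{S}, for which we include a proof.

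In Section \ref{lattice}, we deduce that a bijection which preserves the distance $1$ in both directions preserves all distances (Theorems \ref{thm-G} and \ref{thm-l}).
Thus, for algebras without type I direct summands, both main theorems of \cite{M1} hold under Uhlhorn's hypothesis.
We also treat the projective line over a von Neumann algebra (Theorem \ref{thm-line}), and give examples which show that some restriction on the type I part is needed.

\section{Complementarity preservers between Grassmann spaces}\label{Grassmann}
We refer to \cite{T} for the basic theory of von Neumann algebras.
Let $M\subset B(\H)$ be a von Neumann algebra, and put $p^{\perp}:=1-p$ for $p\in\P(M)$.
Following \cite{M1}, we call a connected component $\P$ of $\P(M)$ with more than one element a \emph{Grassmann space}.
Then $\P^{\perp}:=\{p^{\perp}\mid p\in\P\}$ is also a Grassmann space.

Two projections $a,b$ are \emph{complementary} if $\H$ is the direct sum of $a\H$ and $b\H$.
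This is equivalent to $\lVert a-b^{\perp}\rVert<1$; see \cite{B}.
For invertible $\gamma\in M$, let $\gamma\cdot a$ be the projection onto $\gamma a\H$.
This action preserves complementarity.
It also preserves each Grassmann space, since the group of invertible elements is connected.

Fix $p\in\P$. We put $E_p:=p^{\perp}Mp$, $F_p:=pMp^{\perp}$ and
\[
\Gamma(x):=(1+x)\cdot p\quad (x\in E_p),\qquad \Gamma'(y):=(1+y)\cdot p^{\perp}\quad (y\in F_p).
\]
These are the projections onto the graphs of $x$ and $y$.
The mapping $\Gamma$ is a bijection from $E_p$ onto the set of projections complementary to $p^{\perp}$, and $\Gamma'$ is a bijection from $F_p$ onto the set of projections complementary to $p$.
The projections $\Gamma(x)$ and $\Gamma'(y)$ are complementary if and only if $1+x+y$ is invertible, that is, if and only if $1-yx$ is invertible.
We often use that $1-yx$ is invertible if and only if $1-xy$ is.

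Let $\Q$ be a Grassmann space in a von Neumann algebra $N$.
A \emph{complementarity preserver} from $\P$ to $\Q$ is a pair of bijections $T\colon\P\to\Q$, $S\colon\P^{\perp}\to\Q^{\perp}$ such that $a\in\P$ and $b\in\P^{\perp}$ are complementary if and only if $T(a)$ and $S(b)$ are.
Put $q:=T(p)$.
We say that $(T,S)$ is \emph{normalized at} $p$ if $S(p^{\perp})=q^{\perp}$.
This can always be arranged: we have $S(p^{\perp})=\Gamma'(y')$ for some $y'\in F_q$, and we may compose $T$ and $S$ with the action of $1-y'$.
If $(T,S)$ is normalized at $p$, then the equations
\[
T(\Gamma(x))=\Gamma(f(x)),\qquad S(\Gamma'(y))=\Gamma'(g(y))
\]
define bijections $f\colon E_p\to E_q$ and $g\colon F_p\to F_q$, which we call the \emph{coordinate mappings}.
They satisfy $f(0)=0$, $g(0)=0$ and
\begin{equation}\label{eq-inv}
1-yx \text{ is invertible}\iff 1-g(y)f(x)\text{ is invertible}.
\end{equation}

Our main result is the following.

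\begin{theorem}\label{thm-C}
Let $M,N$ be von Neumann algebras without type I direct summands, and let $\P\subset M$, $\Q\subset N$ be Grassmann spaces.
Suppose that $(T,S)$ is a complementarity preserver from $\P$ to $\Q$ which is normalized at $p\in\P$.
Then its coordinate mappings $f$ and $g$ are bounded and real linear, and
\[
f(xyx)=f(x)g(y)f(x),\qquad g(yxy)=g(y)f(x)g(y),\qquad x\in E_p,\ y\in F_p.
\]
\end{theorem}

In other words, $(f,g)$ is an isomorphism of real Jordan pairs.
We keep the assumptions of the theorem throughout this section.
Everything we prove about $(T,S)$ applies also to $(S,T)$ and to $(T^{-1},S^{-1})$, so statements about $f$ have counterparts for $g$, $f^{-1}$ and $g^{-1}$.

There are two further ways to produce preservers normalized at $p$.
For $x_0\in E_p$, compose $(T,S)$ with the action of $1+x_0$ in the domain and that of $1-f(x_0)$ in the range.
The first coordinate mapping of the resulting preserver is
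\begin{equation}\label{eq-trans}
x\mapsto f(x_0+x)-f(x_0).
\end{equation}
For $y\in F_p$, compose $(T,S)$ with the actions of $1+y$ and $1-g(y)$ in the same way, and let $f_y$ be the first coordinate mapping.
If $1-yx$ is invertible, then $(1-y)\cdot\Gamma(x)=\Gamma(x(1-yx)^{-1})$, and therefore
\begin{equation}\label{eq-mob}
f_y\bigl(x(1-yx)^{-1}\bigr)=f(x)\bigl(1-g(y)f(x)\bigr)^{-1}.
\end{equation}
\smallskip

Our first task is to prove continuity.
Recall that the singular functionals on a von Neumann algebra form a norm closed bimodule, and that a positive functional is singular if and only if every nonzero projection majorizes a nonzero projection on which it vanishes \cite[Theorems III.2.14 and III.3.8]{T}.
If there are no minimal projections, then every pure state is singular.

\begin{lemma}\label{lem-cont}
The mappings $f$, $g$ and their inverses are norm continuous.
\end{lemma}
\begin{proof}
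We first prove the following claim.
\emph{If $x_n\in E_q$ and $\lVert x_n\rVert>\delta>0$ for all $n\geq1$, then there is $y\in F_q$ such that $1-x_ny$ is noninvertible for all $n$.}

Let $e_n\neq 0$ be the spectral projection of $\lvert x_n^*\rvert$ for $(\delta,\infty)$.
There is $z_n\in F_q$ with $x_nz_n=e_n$ and $\lVert z_n\rVert\leq1/\delta$.
Take pure, hence singular, states $\omega_n$ of $N$ with $\omega_n(e_n)=1$.
We construct nonzero projections $r_n\leq e_n$ such that
\begin{enumerate}[$(a)$]
\item $\lVert r_kr_n\rVert\leq4^{-n}$ and $\lVert r_kz_k^*z_nr_n\rVert\leq4^{-n}$ for $k<n$,
\item $\omega_l(r_n)=0$ and $\omega_l(z_l^*z_nr_nz_n^*z_l)=0$ for $l>n$.
\end{enumerate}
Suppose that $r_1,\ldots,r_{n-1}$ are given, and put
\[
d:=\sum_{k<n}e_n(r_k+z_n^*z_kr_kz_k^*z_n)e_n\geq 0.
\]
By $(b)$ we have $\omega_n(d)=0$.
Hence the spectral projection $e_n'$ of $d$ for $[0,16^{-n}]$, taken in $e_nNe_n$, is nonzero.
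Every subprojection of $e_n'$ satisfies $(a)$.
The positive functional $\sum_{l>n}2^{-l}\bigl(\omega_l+\omega_l(z_l^*z_n\,\cdot\,z_n^*z_l)\bigr)$ is singular, so it vanishes on some nonzero projection $r_n\leq e_n'$.
This completes the construction.

Let $N$ act on $\K$, and define $C,D\colon\bigoplus_nr_n\K\to\K$ by $C(\eta_n)_n:=\sum_n\eta_n$ and $D(\eta_n)_n:=\sum_nz_n\eta_n$.
We have $\sum_n(n-1)4^{-n}=1/9$.
So $(a)$ shows that $C$ and $D$ are bounded and that $\lVert C^*C-1\rVert\leq2/9$.
The operator $y:=D(C^*C)^{-1}C^*$ commutes with $N'$ and satisfies $y=qyq^{\perp}$, so $y\in F_q$.
Since $yC=D$, we obtain $x_nyr_n=x_nz_nr_n=r_n$. This proves the claim.

Now let $x_n\to0$ in $E_p$.
If $f(x_n)\not\to0$, the claim gives $y\in F_q$ such that $1-yf(x_n)$ is noninvertible for infinitely many $n$.
By \eqref{eq-inv}, the same is true of $1-g^{-1}(y)x_n$, which is absurd.
Thus $f$ is continuous at $0$, and by \eqref{eq-trans} it is continuous everywhere.
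The other assertions follow by symmetry.
\end{proof}

Let $\Omega\subset\C$ be a nonempty open set.
We write $U\Subset\Omega$ if $U$ is a nonempty open set whose closure is a compact subset of $\Omega$.
A unital algebra $\A$ of continuous complex functions on $\Omega$ is called a \emph{maximum algebra} if
\[
\max_{\overline U}\lvert h\rvert=\max_{\partial U}\lvert h\rvert,\qquad h\in\A,\quad U\Subset\Omega.
\]
The \emph{coefficients} of a mapping $X\colon\Omega\to B(\K)$ are the functions $\langle X(\cdot)\xi,\eta\rangle$, $\xi,\eta\in\K$.

We need the excision theorem of Akemann, Anderson and Pedersen \cite[Proposition 2.2]{AAP}.
It states that for a pure state $\omega$ of a C$^*$-algebra, there is a net of positive elements $a_i$ of norm one with $\lVert a_ixa_i-\omega(x)a_i^2\rVert\to0$ for every $x$.
In a von Neumann algebra we may pass to the spectral projections of $a_i$ for $[1/2,1]$.
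Hence, given $\varepsilon>0$ and a norm compact set, there is a nonzero projection $e$ with $\lVert exe-\omega(x)e\rVert<\varepsilon$ for all $x$ in this set.

\begin{lemma}\label{lem-max}
Let $\varphi\colon\Omega\to E_p$ be holomorphic, and let $\pi$ be an irreducible representation of $N$.
Then the unital algebra generated by the coefficients of $\pi\circ f\circ\varphi$ is a maximum algebra.
\end{lemma}
\begin{proof}
Put $X:=f\circ\varphi$.
Suppose that $h$ belongs to the algebra, $U\Subset\Omega$, $\lambda_1\in U$ and $\lvert h(\lambda_1)\rvert>R:=\max_{\partial U}\lvert h\rvert$.
Write $h=h_0+k$, where $h_0$ is a constant and $k$ is a finite sum of nonempty products of coefficients.
On $U$, the function $\lvert h\rvert$ takes all values in $(R,\lvert h(\lambda_1)\rvert]$, so we may assume $k(\lambda_1)\neq0$.
The set
\[
G:=\{0\}\cup\{t\in\C\setminus\{0\}\mid \lvert h_0+1/t\rvert>R\}
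\]
is open and connected, and it contains $t_1:=1/k(\lambda_1)$.
For $t\in G$, the function $1-tk$ has no zero on $\partial U$.
Let $L\subset G$ be the union of a closed disc $\Delta$ centered at $t_1$ and a path from $0$ to $t_1$.

We write $1-tk$ as a determinant, by a standard device (cf.\ \cite{V}).
List the factors of the products in $k$, one product after another, as
\[
\ell_j=\langle\pi(X(\cdot))\xi_j,\eta_j\rangle,\qquad j=1,\ldots,m,
\]
and put $\rho:=\operatorname{diag}(\ell_1,\ldots,\ell_m)$.
Let $A$ be the $m\times m$ matrix whose $(j,j+1)$ entry is $1$ if $\ell_j$ and $\ell_{j+1}$ belong to the same product, and whose other entries are $0$.
Let $\alpha,\beta\in\{0,1\}^m$ be the column vectors which mark the first and the last factors of the products, respectively.
Then $A\rho$ is nilpotent and $\alpha^*\rho(1-A\rho)^{-1}\beta=k$.
Hence $W(t):=A+t\beta\alpha^*$ satisfies
\[
\det\bigl(1-W(t)\rho(\lambda)\bigr)=1-tk(\lambda).
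\]
Thus $1-W(t)\rho(\lambda)$ is noninvertible at $(t_1,\lambda_1)$, and it is invertible on the compact set
\[
\Sigma:=(L\times\partial U)\cup(\{0\}\times\overline U)\cup(\partial\Delta\times\{\lambda_1\}).
\]

Next we realize $\rho$ approximately inside $N$.
Fix a unit vector $\xi_0$ and let $\omega:=\langle\pi(\cdot)\xi_0,\xi_0\rangle$.
By Kadison's transitivity theorem, there are $a_j,b_j\in N$ with $\pi(a_j)\xi_0=\xi_j$ and $\pi(b_j)\xi_0=\eta_j$.
Given $\varepsilon>0$, take a nonzero projection $e_0\in N$ which excises $\omega$ within $\varepsilon$ on the compact set $\{b_i^*X(\lambda)a_j\mid\lambda\in\overline U,\ 1\leq i,j\leq m\}$.
Since $e_0Ne_0$ has no type I direct summand, it contains a nonzero projection $e$ and elements $s_1,\ldots,s_m$ with $s_i^*s_j=\delta_{ij}e$.
Put $u_j:=qa_js_j$ and $v_j:=q^{\perp}b_js_j$. Then
\[
\lVert v_i^*X(\lambda)u_j-\delta_{ij}\ell_j(\lambda)e\rVert<\varepsilon,\qquad\lambda\in\overline U.
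\]
Define
\[
Y(t):=\sum_{i,j}W(t)_{ij}u_iv_j^*\in F_q,\qquad
\Theta(t,\lambda):=1-W(t)\bigl(v_i^*X(\lambda)u_j\bigr)_{i,j}\in M_m(eNe).
\]
The element $1-Y(t)X(\lambda)$ is invertible if and only if $\Theta(t,\lambda)$ is.
As $\varepsilon\to0$, the distance from $\Theta(t,\lambda)$ to $(1-W(t)\rho(\lambda))\otimes e$ tends to $0$ uniformly on $L\times\overline U$.
So, for small $\varepsilon$, the mapping $\Theta$ is invertible on $\Sigma$, with a bound on the inverse which does not depend on $\varepsilon$.
If $\Theta(\cdot,\lambda_1)$ were invertible on all of $\Delta$, the maximum principle would give the same bound for $\Theta(t_1,\lambda_1)^{-1}$.
This is impossible for small $\varepsilon$, because $\Theta(t_1,\lambda_1)$ is close to a noninvertible element.
Thus we may fix $\varepsilon$ so that $\Theta$ is invertible on $\Sigma$ and $\Theta(t_2,\lambda_1)$ is noninvertible for some $t_2\in\Delta$.

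Finally, put $y(t):=g^{-1}(Y(t))$. This depends continuously on $t$ by Lemma \ref{lem-cont}.
Let $L_0$ be the set of $t\in L$ such that $1-y(t)\varphi(\lambda)$ is invertible for all $\lambda\in\overline U$.
It is open in $L$, and by \eqref{eq-inv} it contains $0$ but not $t_2$.
Again by \eqref{eq-inv}, $(1-y(t)\varphi(\lambda))^{-1}$ exists and is bounded on $L\times\partial U$.
Since $\varphi$ is holomorphic, the same bound holds on $L_0\times\overline U$, and hence $L_0$ is closed.
This contradicts the connectedness of $L$.
\end{proof}

Lemma \ref{lem-max} concerns one curve at a time.
To compare different curves, we need some function theory.
Let $d\in\{1,2\}$, let $Z$ be a relatively closed subset of $\Omega^d$, and let $\D$ be a unital algebra of continuous functions on $\Omega^d$.
We say that $\D$ \emph{has property} (M) \emph{on} $Z$ if
\[
\lvert h\rvert\leq\max_{Z\cap\partial V}\lvert h\rvert\quad\text{on } Z\cap V
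\]
for every $h\in\D$ and every product $V\Subset\Omega^d$ of open discs.
(The maximum over the empty set is $0$ here.)

\begin{lemma}\label{lem-loc}
Suppose that $\D$ separates points and has property {\rm (M)} on $Z$.
Let $U\Subset\Omega^d$, and let $h$ be a continuous function on $Z\cap\overline U$ which, near each point of $Z\cap U$, is a uniform limit of elements of $\D$.
Then $\lvert h\rvert\leq\max_{Z\cap\partial U}\lvert h\rvert$ on $Z\cap U$.
\end{lemma}
\begin{proof}
Suppose not. Multiply $h$ by a scalar so that its maximum modulus is $1$ and it takes the value $1$, and then replace it with $(1+h)/2$.
Now $\Pi:=\{h=1\}$ is a nonempty compact subset of $Z\cap U$, and $\lvert h\rvert<1$ off $\Pi$.
Take a point in the Shilov boundary of the uniform closure of $\D|_{\Pi}$.
Choose a product of discs $V\Subset U$ containing this point such that $h$ is a uniform limit of elements of $\D$ on $Z\cap\overline V$.
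There is $k\in\D$ with $\max_{\Pi}\lvert k\rvert=1$ and $\lvert k\rvert<1/2$ on $\Pi\setminus V$.
The compact set $Z\cap\partial V\cap\{\lvert k\rvert\geq1/2\}$ does not meet $\Pi$, so $\lvert kh^n\rvert\leq1/2$ on $Z\cap\partial V$ for large $n$.
But $\lvert kh^n\rvert=1$ at some point of $Z\cap V$, which contradicts (M).
\end{proof}

For algebras $\A,\B$ of functions on $\Omega$, let $\A\otimes\B$ be the linear span of the functions $(\lambda,\mu)\mapsto h(\lambda)k(\mu)$, $h\in\A$, $k\in\B$.
The next lemma is a form of the product theorem of S\l odkowski \cite{S}.

\begin{lemma}\label{lem-prod}
If $\A$ and $\B$ are maximum algebras on $\Omega$, then $\A\otimes\B$ has property {\rm (M)} on the zero set of each of its elements.
\end{lemma}
\begin{proof}
We abbreviate ``plurisubharmonic'' to ``psh'', and we allow the constant $-\infty$.
Call a pair $K_0\subset K$ of nonempty compact subsets of $\C^n$ \emph{good} if $\max_Kv=\max_{K_0}v$ for every function $v$ which is psh near $K$.
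Call two good pairs $(K,K_0)$ in $\C^n$ and $(K',K_0')$ in $\C^m$ \emph{compatible} if the following holds for every polynomial $P$ and every psh function $w$ on $\C^{n+m}$: the supremum of $w$ over $\{P=0\}\cap(K\times K')$ equals its supremum over
\begin{equation}\label{eq-bd}
\{P=0\}\cap\bigl((K_0\times K')\cup(K\times K_0')\bigr).
\end{equation}

\noindent\emph{Step 1. For $V_1\Subset\Omega$ and $\alpha\in\A^n$, the pair $K:=\alpha(\overline{V_1})$, $K_0:=\alpha(\partial V_1)$ is good.}
Suppose that $\max_Kv>\max_{K_0}v$.
By regularizing $v$ and adding a small multiple of $\lvert z\rvert^2$, we may assume that $v$ is smooth and strictly psh near $K$.
Let $z_0\in K\setminus K_0$ be a maximum point.
Taylor's formula gives a polynomial $Q$ and $c>0$ such that $Q(z_0)=0$ and $\RE Q(z)\leq-c\lvert z-z_0\rvert^2$ for all $z\in K$ near $z_0$.
Take a sufficiently small open ball $O$ centered at $z_0$, and put $U:=V_1\cap\alpha^{-1}(O)$.
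Then $U\Subset V_1$ and $\alpha(\partial U)\subset\partial O$.
The function $\exp(Q\circ\alpha)$ is a uniform limit of elements of $\A$ on $\overline U$.
It takes the value $1$ in $U$ and has modulus less than $1$ on $\partial U$, a contradiction.\smallskip

\noindent\emph{Step 2. Any two good pairs are compatible.}
The closed unit disc and its boundary form a good pair.
This pair is compatible with itself, by the maximum principle on analytic subsets of the bidisc.
We show that if $(K',K_0')$ is compatible with the disc, then it is compatible with every good pair $(K,K_0)$.
Since compatibility is symmetric, two applications of this statement prove Step 2.

Let $c$ be a real number larger than the supremum of $w$ over \eqref{eq-bd}.
Let $O$ be the set of $z\in\C^n$ such that $w(z,z')<c$ whenever $z'\in K_0'$ and $P(z,z')=0$.
It is an open neighborhood of $K$. The function
\[
v(z):=\max\bigl(\{c\}\cup\{w(z,z')\mid z'\in K',\ P(z,z')=0\}\bigr)
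\]
is upper semicontinuous. We claim that it is psh on $O$.
Let $t\mapsto z(t)$ be a complex affine mapping which sends the closed unit disc into $O$, and let $r$ be a polynomial with $v(z(t))\leq\RE r(t)$ for $\lvert t\rvert=1$.
Then $c\leq\RE r$ on the whole disc.
On the zero set of $P(z(t),z')$, the psh function $w(z(t),z')-\RE r(t)$ is therefore nonpositive if $\lvert t\rvert=1$ and $z'\in K'$, and also if $\lvert t\rvert\leq 1$ and $z'\in K_0'$.
By compatibility with the disc, it is nonpositive there for all $\lvert t\rvert\leq1$ and $z'\in K'$.
Thus $v(z(t))\leq\RE r(t)$ for $\lvert t\rvert\leq1$, which proves the claim.
Since $v=c$ on $K_0$, we obtain $v\leq c$ on $K$, as required.\smallskip

Now let $F,h\in\A\otimes\B$, and let $V_1,V_2\Subset\Omega$ be discs.
There are $\alpha\in\A^n$, $\beta\in\B^m$ and polynomials $P,Q$ with $F(\lambda,\mu)=P(\alpha(\lambda),\beta(\mu))$ and $h(\lambda,\mu)=Q(\alpha(\lambda),\beta(\mu))$.
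Apply Step 2 to $w=\log\lvert Q\rvert$ and to the good pairs given by $(\alpha,V_1)$ and $(\beta,V_2)$.
Every point of \eqref{eq-bd} is the image of a point of $\{F=0\}\cap\partial(V_1\times V_2)$, so (M) follows.
\end{proof}

The following proposition is the key to the proof.
It plays the role of Hartogs' theorem that the graph of a continuous function is analytic if its complement is pseudoconvex.

\begin{proposition}\label{prop-link}
Let $\A,\B$ be maximum algebras on $\Omega$.
Let $X,Y\colon\Omega\to B(\K)$ be norm continuous mappings whose coefficients belong to $\A$ and $\B$, respectively.
Suppose that $1-Y(\mu)X(\lambda)$ is invertible if and only if $\lambda\neq\mu$.
Then the algebra generated by $\A$ and $\B$ is a maximum algebra on $\Omega$.
\end{proposition}
\begin{proof}
The assumption shows that $X$ and $Y$ are injective.
So $\A$ and $\B$ separate the points of $\Omega$, and $\D:=\A\otimes\B$ separates those of $\Omega^2$.
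For $\lambda\neq\mu$, put
\[
R(\lambda,\mu):=(1-Y(\mu)X(\lambda))^{-1}.
\]
Then $\lVert R(\lambda,\mu)\rVert\to\infty$ as $(\lambda,\mu)$ tends to a point of the diagonal.

On a compact subset of $\Omega^2$, consider the norm continuous $B(\K)$-valued mappings whose coefficients are uniform limits of elements of $\D$.
They form a Banach algebra which contains the constants.
Indeed, if $G_1,G_2$ are such mappings, then the range of $G_2(\cdot)\xi$ is compact.
So $\langle G_1G_2\xi,\eta\rangle$ is the uniform limit of $\langle G_1eG_2\xi,\eta\rangle$ as the finite rank projections $e$ increase to $1$.
By the Neumann series, the coefficients of $R$ are therefore locally uniform limits of elements of $\D$ off the diagonal.
In particular, those of $R(\cdot,\mu)$ are locally uniform limits of elements of $\A$ on $\Omega\setminus\{\mu\}$.\smallskip

We first prove a strong maximum principle:
\emph{if $h\in\A$ satisfies $\lvert h\rvert\leq1$ on an open disc $D\subset\Omega$ and takes the value $1$ in $D$, then $h=1$ on $D$.}
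Replacing $h$ with $(1+h)/2$, we may assume that $\lvert h\rvert<1$ on $D\setminus\Pi$, where $\Pi:=\{\lambda\in D\mid h(\lambda)=1\}$.
Suppose that $\Pi\neq D$.
Take $\lambda_1\in\Pi$ in the closure of $D\setminus\Pi$, and a disc $D_1\Subset D$ centered at $\lambda_1$.
If $\mu\in D_1\setminus\Pi$ is close enough to $\lambda_1$, then $\lVert R(\lambda_1,\mu)\rVert>\max_{\partial D_1}\lVert R(\cdot,\mu)\rVert$.
So some coefficient $k$ of $R(\cdot,\mu)$ satisfies $\lvert k(\lambda_1)\rvert>\max_{\partial D_1}\lvert k\rvert$.
Take a disc $D_2\Subset D_1\setminus\Pi$ centered at $\mu$.
For large $n$, the function $kh^n$ contradicts Lemma \ref{lem-loc} with $Z=\Omega$ and $U=D_1\setminus\overline{D_2}$.
Thus the principle holds for $\A$, and it holds for $\B$ by the same argument.\smallskip

The algebra generated by $\A$ and $\B$ consists of the functions $\lambda\mapsto F(\lambda,\lambda)$, $F\in\D$.
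Suppose that it is not a maximum algebra.
Then there are $F\in\D$ and $U\Subset\Omega$ such that $\lvert F(\lambda,\lambda)\rvert<1$ on $\partial U$ and the compact set $\{\lambda\in U\mid F(\lambda,\lambda)=1\}$ is nonempty.
Let $\lambda_0$ be a boundary point of this set.
If we had $\lvert F\rvert\leq1$ on $D\times D$ for a disc $D$ centered at $\lambda_0$, then the strong maximum principle, applied to each variable in turn, would give $F=1$ on $D\times D$.
This is excluded by the choice of $\lambda_0$.
Hence there are points $(\lambda_n,\mu_n)\in U\times U$ which converge to $(\lambda_0,\lambda_0)$ and satisfy $\lvert F(\lambda_n,\mu_n)\rvert>1$.

We may assume from the start that $F$ is scaled so that $\max_{\lambda\in\overline U}\lvert F(\lambda,\lambda)\rvert=1$.
Then the level set $Z_n:=\{F=F(\lambda_n,\mu_n)\}$ does not meet the diagonal in $\overline U\times\overline U$.
The compact set $\partial(U\times U)\cap\{\lvert F\rvert\geq1\}$ does not meet the diagonal either, so $\lVert R\rVert$ is bounded there by some constant $C$.
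Apply Lemmas \ref{lem-prod} and \ref{lem-loc} to the coefficients of $R$ on $Z_n$.
We obtain $\lVert R(\lambda_n,\mu_n)\rVert\leq C$ for all $n$, which is a contradiction.
\end{proof}

We return to the proof of Theorem \ref{thm-C}.
In the next lemma we embed a complex projective plane in $\P$ and its dual plane in $\P^{\perp}$, and we write a rotation of a line as a composition of two perspectivities.

\begin{lemma}\label{lem-harm}
Let $p_1\leq p^{\perp}$ be a projection which is equivalent to $p^{\perp}-p_1$.
Let $x_0\in E_p$ and $z\in p_1Mp$, and let $\pi$ be an irreducible representation of $N$.
Then the coefficients of $\lambda\mapsto\pi(f(x_0+\lambda z))$ are harmonic on $\C$.
\end{lemma}
\begin{proof}
By spectral approximation and the continuity of $f$, we may assume that $z$ is nonzero and has closed range.
Let $\Omega$ be the open unit disc.
It suffices to show that each coefficient $u$ of $\lambda\mapsto\pi(f((1+\lambda)z))$ satisfies
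\begin{equation}\label{eq-mean}
u(0)=\frac1{2\pi}\int_0^{2\pi}u(re^{i\theta})\,d\theta,\qquad 0<r<1.
\end{equation}
Indeed, by applying this to the mappings \eqref{eq-trans}, we obtain the mean value property at every point of every line parallel to $z$.

Let $e$ be the right support of $z$, and take $w\in eMp_1$ with $wz=e$.
Take $v\in M$ with $v^*v=p_1$ and $vv^*=p^{\perp}-p_1$.
Put
\[
z_1:=z,\quad z_2:=vz,\qquad w_1:=w,\quad w_2:=wv^*.
\]
Then $w_iz_j=\delta_{ij}e$.
Let $E^0\subset E_p$ be the span of $z_1,z_2$, and let $F^0\subset F_p$ be the span of $w_1,w_2$.
Define a bilinear form on $E^0\times F^0$ by $yx=[x,y]e$.
We have
\[
xyx=[x,y]x,\qquad yxy=[x,y]y,
\]
and $1-yx$ is invertible if and only if $[x,y]\neq1$.\smallskip

\noindent\emph{Claim. Let $x_*,x'\in E^0$ and $y\in F^0$ satisfy $[x_*,y]=1$ and $c:=[x',y]\neq0$.
If $\pi(1-g(y)f(x_*))$ is invertible, then $\pi\circ f$ is constant on the line $x_*+\C x'$.
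The same holds with the roles of $(E^0,f)$ and $(F^0,g)$ exchanged.}

For $\zeta\neq0$, the element $x=x_*+\zeta^{-1}x'$ satisfies $x(1-yx)^{-1}=-(x'+\zeta x_*)/c$.
So \eqref{eq-mob} gives
\[
\pi\bigl(f_y(-(x'+\zeta x_*)/c)\bigr)=X(\zeta)(1-YX(\zeta))^{-1},
\]
where $X(\zeta):=\pi(f(x_*+\zeta^{-1}x'))$ and $Y:=\pi(g(y))$.
By Lemma \ref{lem-max} for $f_y$, the coefficients of the left side generate a maximum algebra on $\C$.
By assumption, the right side has a norm limit $X_{\infty}$ as $\zeta\to\infty$.
Applying the maximum principle on large discs to the coefficients minus their limits, we see that both sides equal $X_{\infty}$ for all $\zeta\neq0$.
Hence $X(\zeta)=X_{\infty}(1+YX_{\infty})^{-1}$ is constant.
The claim follows by continuity and symmetry.\smallskip

Let $\lvert\kappa\rvert=1$, and consider the following holomorphic curves on $\Omega$:
\begin{align*}
x_1(\lambda)&:=(1+\lambda)z_1, & y_1(\lambda)&:=(1+\lambda)^{-1}w_1,\\
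x_2(\lambda)&:=(1+\lambda)z_1+(1-\kappa)\lambda z_2, & y_2(\lambda)&:=(1+\kappa\lambda)^{-1}(w_1-w_2),\\
x_3(\lambda)&:=(1+\kappa\lambda)z_1.
\end{align*}
Each of them lies on a complex affine line, and
\[
[x_1(\lambda),y_1(\mu)]=[x_2(\lambda),y_1(\mu)]=\frac{1+\lambda}{1+\mu},\qquad
[x_2(\lambda),y_2(\mu)]=[x_3(\lambda),y_2(\mu)]=\frac{1+\kappa\lambda}{1+\kappa\mu}.
\]
Put $X_i:=\pi\circ f\circ x_i$ and $Y_j:=\pi\circ g\circ y_j$.
Let $(X,Y)$ be one of the four pairs
\[
(X_1,Y_1),\quad(X_2,Y_1),\quad(X_2,Y_2),\quad(X_3,Y_2).
\]
By \eqref{eq-inv}, $1-Y(\mu)X(\lambda)$ is invertible for $\lambda\neq\mu$.
If it is also invertible at some point of the diagonal, then $X$ and $Y$ are both constant, by the claim.
Otherwise $X$ and $Y$ are both injective.

If $X_1$ is constant, then \eqref{eq-mean} is trivial, so we assume that it is not.
Going through the four pairs in order, we find that each of them is noninvertible exactly on the diagonal.
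By Lemma \ref{lem-max}, the coefficients of each single curve generate a maximum algebra.
Now let $\kappa$ run through the $m$-th roots of unity.
Start with the algebra of $X_1$, and for each $\kappa$ adjoin the algebras of $Y_1$, $X_2$, $Y_2$, $X_3$ in this order.
Proposition \ref{prop-link} applies at each step.
Since $X_3(\lambda)=X_1(\kappa\lambda)$, we end with a maximum algebra which contains all the functions $\lambda\mapsto u(\kappa\lambda)$, $\kappa^m=1$.
Writing $I$ for the right side of \eqref{eq-mean}, we obtain
\[
\lvert u(0)-I\rvert\leq\max_{\lvert\lambda\rvert=r}\Bigl\lvert\frac1m\sum_{\kappa^m=1}u(\kappa\lambda)-I\Bigr\rvert.
\]
The right side tends to $0$ as $m\to\infty$, since $u$ is continuous.
\end{proof}

We can now finish the proof of Theorem \ref{thm-C}.
Since $M$ and $N$ have no type I direct summands, we can write $p^{\perp}=p_1+p_2$ and $q=q_1+q_2$ as sums of two equivalent projections.
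Recall that the norm of an element of a C$^*$-algebra is the supremum of its norms in the irreducible representations.

First we show that $g^{-1}$ is Lipschitz at $0$.
Choose $\delta>0$ such that $\lVert g^{-1}(y)\rVert\leq1$ for $\lVert y\rVert\leq3\delta$, and let $y\in F_q$ satisfy $0<\lVert y\rVert\leq\delta$.
The mappings
\[
\lambda\mapsto g^{-1}(\lambda q_1y),\qquad\lambda\mapsto g^{-1}(q_1y+\lambda q_2y)
\]
are bounded by $1$ on the disc of radius $2\delta/\lVert y\rVert\geq2$.
By Lemma \ref{lem-harm} for $(S^{-1},T^{-1})$, their coefficients in every irreducible representation of $M$ are harmonic.
The gradient estimate for harmonic functions, used between $\lambda=0$ and $\lambda=1$, gives a constant $C$ such that
\[
\lVert g^{-1}(y)\rVert\leq C\lVert y\rVert,\qquad\lVert y\rVert\leq\delta.
\]

This controls $f$ at infinity.
Suppose that $\lVert f(x)\rVert\geq1/\delta$, and put $y:=f(x)^*/\lVert f(x)\rVert^2$.
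Then $1-yf(x)$ is noninvertible, and hence so is $1-g^{-1}(y)x$.
Therefore $1\leq\lVert g^{-1}(y)\rVert\lVert x\rVert\leq C\lVert x\rVert/\lVert f(x)\rVert$.
We conclude that
\begin{equation}\label{eq-growth}
\lVert f(x)\rVert\leq\max\{1/\delta,\,C\lVert x\rVert\},\qquad x\in E_p.
\end{equation}

A harmonic function on $\C$ of at most linear growth is real affine.
So Lemma \ref{lem-harm} shows that, for $x_0,z\in E_p$, the mapping
\[
(s,t)\mapsto f(x_0+sp_1z+tp_2z)
\]
is affine in each of the real variables $s$ and $t$.
It is thus of the form $c_0+sc_1+tc_2+stc_3$, and \eqref{eq-growth} with $s=t$ gives $c_3=0$.
Hence $f$ is affine on every real line in $E_p$.
Since $f$ is continuous and $f(0)=0$, it is bounded and real linear.
The same is true of $g$ and of every $f_y$.

Finally, replace $x$ with $tx$ in \eqref{eq-mob}, where $t\neq0$ is small and real, and divide by $t$. We obtain
\[
f_y\bigl(x(1-tyx)^{-1}\bigr)=f(x)\bigl(1-tg(y)f(x)\bigr)^{-1}.
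\]
Comparing the constant terms gives $f_y=f$.
Comparing the terms of first order in $t$ then gives $f(xyx)=f(x)g(y)f(x)$.
The identity for $g$ follows by symmetry.\hfill$\Box$

\section{Distance one preservers between projection lattices}\label{lattice}
We say that a bijection $T$ between two sets of projections \emph{preserves distance one} if
\[
\lVert a-b\rVert=1\iff\lVert T(a)-T(b)\rVert=1.
\]
A Grassmann space $\P$ is \emph{proper} if $p$ and $p^{\perp}$ have central support $1$ for $p\in\P$.
Every Grassmann space is isometric to a proper one in a direct summand of the algebra; see \cite[Section 2]{M1}.
We quote the two main results of that paper.

\begin{theorem}[Mori, {\cite[Theorems 2.1 and 3.1]{M1}}]\label{thm-M}
Let $M,N$ be von Neumann algebras.
\begin{enumerate}[$(a)$]
\item For every surjective isometry $T$ from a proper Grassmann space $\P\subset M$ onto a proper Grassmann space in $N$, there are a Jordan $^*$-isomorphism $J\colon M\to N$ and a central projection $r\in N$ such that
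\begin{equation}\label{eq-typ}
T(p)=J(p)r+J(p^{\perp})r^{\perp},\qquad p\in\P.
\end{equation}
\item If $M,N$ have no type I$_1$ direct summands and $\P(M)$ is isometric to $\P(N)$, then $M$ and $N$ are Jordan $^*$-isomorphic.
\end{enumerate}
\end{theorem}

Our version of Uhlhorn's theorem reads as follows.

\begin{theorem}\label{thm-G}
Let $M,N$ be von Neumann algebras without type I direct summands, and let $\P\subset M$, $\Q\subset N$ be Grassmann spaces.
Then every bijection $T\colon\P\to\Q$ which preserves distance one is an isometry.
If $\P$ and $\Q$ are proper, then $T$ is of the form \eqref{eq-typ}.
\end{theorem}
\begin{proof}
Put $S(b):=T(b^{\perp})^{\perp}$ for $b\in\P^{\perp}$.
The distance between two projections is at most $1$, so $(T,S)$ is a complementarity preserver.
It is normalized at every $p\in\P$.
Fix $p$, and let $f,g$ be the coordinate mappings.
The graph projections satisfy
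\[
\Gamma(x)^{\perp}=\Gamma'(-x^*),\qquad\lVert\Gamma(x)-p\rVert=\frac{\lVert x\rVert}{\sqrt{1+\lVert x\rVert^2}}.
\]
The first equation gives $g(-x^*)=-f(x)^*$.
By Theorem \ref{thm-C}, $g$ is real linear, so $g(tx^*)=tf(x)^*$ for all real $t$.
Now \eqref{eq-inv} says that $1-tx^*x$ is invertible if and only if $1-tf(x)^*f(x)$ is.
Hence $\lVert f(x)\rVert=\lVert x\rVert$.
The second equation yields $\lVert T(a)-T(p)\rVert=\lVert a-p\rVert$ whenever $\lVert a-p\rVert<1$.
The same holds by assumption when $\lVert a-p\rVert=1$.
Since $p$ is arbitrary, $T$ is an isometry.
The last assertion follows from Theorem \ref{thm-M}$(a)$.
\end{proof}

Let $G(M)$ be the graph with vertex set $\P(M)$ in which two projections are joined when their distance is $1$.

\begin{theorem}\label{thm-l}
Let $M,N$ be von Neumann algebras without type I direct summands.
Then every bijection $T\colon\P(M)\to\P(N)$ which preserves distance one is an isometry.
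In particular, $M$ and $N$ are Jordan $^*$-isomorphic if and only if the graphs $G(M)$ and $G(N)$ are isomorphic.
\end{theorem}
\begin{proof}
Two projections at distance less than $1$ are joined by a path of projections.
Hence two projections lie in the same connected component if and only if they are joined by a finite chain of projections with consecutive distances less than $1$.
It follows that $T$ maps each component onto a component.
It is isometric on each of them by Theorem \ref{thm-G}, and projections in different components are at distance $1$.
Thus $T$ is an isometry, and $M$ is Jordan $^*$-isomorphic to $N$ by Theorem \ref{thm-M}$(b)$.
Conversely, a Jordan $^*$-isomorphism restricts to an isometry from $\P(M)$ onto $\P(N)$.
\end{proof}

Theorem \ref{thm-C} also applies when the involution plays no role.
The \emph{projective line} $\LL(M)$ over $M$ is the Grassmann space in $M_2(M)$ which contains $\operatorname{diag}(1,0)$.
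It satisfies $\LL(M)^{\perp}=\LL(M)$.
For $p=\operatorname{diag}(1,0)$, we identify both $E_p$ and $F_p$ with $M$.
Then $\Gamma(x)$ is the projection onto the graph of $x\in M$.

\begin{theorem}\label{thm-line}
Let $M,N$ be von Neumann algebras without type I direct summands.
Suppose that a bijection $T\colon\LL(M)\to\LL(N)$ preserves complementarity in both directions.
Then there are an invertible element $\gamma\in M_2(N)$ and a bounded, unital, real linear Jordan isomorphism $J\colon M\to N$ such that
\[
T(\Gamma(x))=\gamma\cdot\Gamma(J(x)),\qquad x\in M.
\]
\end{theorem}
\begin{proof}
Let $p$ and $q$ denote $\operatorname{diag}(1,0)$ in $M_2(M)$ and $M_2(N)$, respectively.
Compose $T$ with the action of a unitary so that $T(p)=q$, and then normalize $(T,T)$ at $p$.
Let $f,g\colon M\to N$ be the coordinate mappings.
The projection $\Gamma(x)$ is complementary to $\Gamma(0)$ exactly when $x$ is invertible, so $f(1)$ is invertible.
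After composing with the action of $\operatorname{diag}(1,f(1)^{-1})$, we may assume that $f(1)=1$.
Since $\Gamma(1)=\Gamma'(1)$, we also have $g(1)=1$.
By Theorem \ref{thm-C}, $f$ is a bounded real linear bijection with $f(x^2)=f(x)g(1)f(x)=f(x)^2$.
Thus we may take $J:=f$.
\end{proof}

We close with two examples concerning the type I part.

\begin{example}
Two rank one projections $a,b$ in $M_2(\C)$ are at distance $1$ only if $b=a^{\perp}$.
So every permutation of the rank one projections which commutes with $a\mapsto a^{\perp}$ preserves distance one, and it need not be continuous.
Thus Theorems \ref{thm-G} and \ref{thm-l} fail for factors of type I$_2$.
\end{example}

\begin{example}
Let $n\geq2$, and let $\sigma$ be a discontinuous automorphism of the field $\C$.
Applying $\sigma$ to the coordinates of $\C^n$, we obtain a bijection of each Grassmann space in $M_n(\C)$, and these bijections preserve complementarity.
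At a diagonal projection, the coordinate mappings apply $\sigma$ to the matrix entries, so they are not real linear.
Thus Theorem \ref{thm-C} fails for every factor of type I$_n$ with $2\leq n<\infty$.
\end{example}

The second example does not affect Theorem \ref{thm-G}, as Uhlhorn's theorem shows.
We have not determined whether Theorem \ref{thm-G} extends to all von Neumann algebras without type I$_2$ direct summands, or whether the distance $1$ can be replaced by a smaller one.

\end{document}
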